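\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title[Unbounded eigenspaces of Cayley graphs]{An elementary construction of Cayley graphs\\ without a bounded eigenbasis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How flat can the eigenfunctions of a Cayley graph be made? Sah, Sawhney, and Zhao found $n$-vertex Cayley graphs with an eigenspace on which the ratio of the $L^\infty$ norm to the $L^2$ norm is always at least $c\sqrt{\log n}/\log\log n$. We prove their theorem in about a page, with an explicit generating set and only basic linear algebra.

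In a separate argument, we apply the same construction to another group and raise the bound to $c\sqrt{\log n}$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounded eigenbasis}

The characters of a finite abelian group diagonalize all of its Cayley graphs, and they have constant modulus. This paper concerns how badly such flatness can fail for other groups.

Our graphs are simple, undirected, and unweighted, and their eigenfunctions are those of the adjacency matrix. For a function $x$ on a finite set, we write $\norm{x}_\infty=\max\abs{x}$ and $\norm{x}_2=(\EE\abs{x}^2)^{1/2}$, where $\EE$ is the uniform average. Orthonormality refers to the latter norm. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide positive absolute constants.

Sah, Sawhney, and Zhao~\cite{SSZ} raised the following question.

\begin{question}\label{qn:main}
Let $C(n)$ be the least number such that each Cayley graph on $n$ vertices has an orthonormal basis of eigenfunctions with $\norm{x}_\infty\le C(n)$. How large can $C(n)$ be?
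\end{question}

Their main theorem shows that $C(n)$ is unbounded.

\begin{theorem}[{\cite[Theorem~1.2]{SSZ}}]\label{thm:lower}
There is an absolute constant $c>0$ such that, for infinitely many $n$, some $n$-vertex Cayley graph has an eigenspace in which every complex-valued function $x$ satisfies
\[
\norm{x}_\infty\ge c\,\frac{\sqrt{\log n}}{\log\log n}\,\norm{x}_2 .
\]
\end{theorem}

They also proved the upper bound $C(n)\lesssim\sqrt{\log n}$, for which Burq and Letrouit~\cite{BL} later gave a short proof without representation theory. For Theorem~\ref{thm:lower}, which was used in~\cite{NSSZ} to find Cayley graphs with no quantum ergodic eigenbasis, the original proof is the only earlier one that we know. Our purpose is to give a simpler one.

The proof in~\cite{SSZ} begins with a weighted Cayley graph on the group of signed permutations, analyzed by the nonabelian Fourier transform. Most of the work lies in removing the weights. This is done by sampling generators at random, which perturbs the eigenspace. The perturbation is then controlled by two applications of the matrix Hoeffding inequality, Weyl's inequality, and a Davis--Kahan estimate.

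We start from essentially the same weighted example and remove the weights without perturbing the eigenspace at all. Each vertex becomes a large clique, and an edge of integer weight $w$ becomes a $w$-regular bipartite graph between two cliques. On functions that are constant on each clique, the new graph acts as the weighted one plus a large multiple of the identity. On the orthogonal complement the cliques contribute only $-1$, so the eigenvalues there are too small to interfere. No probability, perturbation theory, or representation theory is needed. The complete proof is in Sections~\ref{sec:prelim} and~\ref{sec:construction}.

The cliques form an equitable partition, a standard device for lifting eigenfunctions~\cite[Section~9.3]{GR}. Our graph lives on a product with a cyclic group. Such products are used for a different purpose in~\cite{NSSZ}, where eigenvalues are kept apart by Galois theory.

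\subsection{The sharp bound}

Closing the gap between the two bounds on $C(n)$ was left open in~\cite{SSZ}. Our construction accepts other groups, and a suitable choice shows that the upper bound cannot be improved.

\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:lower} remains true with $\sqrt{\log n}$ in place of $\sqrt{\log n}/\log\log n$.
\end{theorem}

We prove this in Section~\ref{sec:sharp} using standard Gaussian estimates. That section plays no part in the proof of Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}\label{subsec:conventions}

The Cayley graph of a symmetric set $S$ not containing the identity joins $y$ to $ys$ for each $s\in S$. (Joining $y$ to $sy$ gives an isomorphic graph, by inversion.) For vectors, $u\cdot v$ and $\abs{v}$ denote the usual dot product and Euclidean length.

It suffices to prove both theorems for real eigenfunctions. Indeed, the real and imaginary parts of an eigenfunction $x$ lie in the same eigenspace, both are bounded by $\norm{x}_\infty$, and one has $L^2$ norm at least $\norm{x}_2/\sqrt2$. From now on all functions are real.

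\subsection{Signed permutations}

Call a group $G$ of $d\times d$ signed permutation matrices \emph{admissible} if it contains $-I$, permutes the coordinate axes transitively, and contains for each $i\ne j$ a diagonal matrix whose $i$th and $j$th signs differ. The group of all $2^dd!$ signed permutation matrices is admissible, and it is the only one needed for Theorem~\ref{thm:lower}. If $G$ is admissible and $a\in\RR^d$, then
\begin{equation}\label{eq:moments}
\EE_{g\in G}\,ga=0
\qquad\text{and}\qquad
\EE_{g\in G}\,(ga)(ga)^\intercal=\frac{\abs{a}^2}{d}\,I .
\end{equation}
The first identity holds because $-I\in G$. The second average is unchanged under conjugation by $G$. The diagonal elements of $G$ therefore force it to be diagonal, transitivity forces it to be scalar, and its trace is $\abs{a}^2$.

\section{Construction}\label{sec:construction}

Fix an admissible group $G$ and a nonzero integer vector $a\in\ZZ^d$. Write $N=\abs{G}$ and $R=\abs{a}^2$. The eigenspace will be
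\[
V=\{x_v: v\in\RR^d\},\qquad\text{where } x_v(g)=v\cdot ga\quad\text{for } g\in G .
\]
By~\eqref{eq:moments}, each $x_v$ has mean zero and
\begin{equation}\label{eq:L2}
\norm{x_v}_2=\sqrt{R/d}\;\abs{v} .
\end{equation}

\subsection{Weighted construction}

Let $K$ be the $N\times N$ matrix with entries $K(g,h)=ga\cdot ha$. By~\eqref{eq:moments} we have $Kx_v=(NR/d)x_v$. The rows of $K$ belong to $V$, so $K$ vanishes on $V^\perp$. Now set
\[
W(g,h)=2\bigl(R+K(g,h)\bigr)+1 .
\]
By Cauchy--Schwarz these weights are odd integers between $1$ and $4R+1$, and $W(g,g)=4R+1$. Since $W-2K$ is a constant matrix, the eigenvalues of $W$ are
\begin{equation}\label{eq:spectrum}
(2R+1)N \text{ on the constants},\qquad
2NR/d \text{ on } V,\qquad
0 \text{ on functions orthogonal to both}.
\end{equation}
These three numbers are strictly decreasing.

\subsection{Unweighted construction}

Let $q=(4R+1)N$. For $t\in\ZZ/q\ZZ$, let $\abs{t}$ be the least absolute value of a representative. Define a subset of the direct product $G\times\ZZ/q\ZZ$ by
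\[
S=\bigl\{(g,t): g=I \text{ or } \abs{t}\le R+a\cdot ga\bigr\}\setminus\{(I,0)\} .
\]
It is symmetric because $a\cdot g^{-1}a=a\cdot ga$.

\begin{proposition}\label{prop:lift}
The Cayley graph of $S$ is connected and has $n=(4R+1)N^2$ vertices. The eigenspace of its second largest eigenvalue consists exactly of the functions $(g,t)\mapsto x_v(g)$ with $v\in\RR^d$.
\end{proposition}

\begin{proof}
Each fiber $\{g\}\times\ZZ/q\ZZ$ is a clique. For $g\ne h$, the vertices $(g,s)$ and $(h,t)$ are adjacent exactly when $\abs{t-s}\le R+K(g,h)$. Thus $(g,s)$ has $W(g,h)\ge1$ neighbors in the fiber of $h$. In particular the graph is connected, and each vertex has at most $\Delta=(4R+1)(N-1)$ neighbors outside its own fiber.

Let $A$ be the adjacency matrix, and let $U$ be the space of functions constant on each fiber, identified with functions on $G$. A vertex has $q-1=W(g,g)+\Delta-1$ neighbors in its own fiber. Hence $A$ preserves $U$ and acts on it as $W+(\Delta-1)I$.

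Being symmetric, $A$ also preserves $U^\perp$, the space of functions that sum to zero on each fiber. On $U^\perp$ the clique edges act as $-I$. The other edges form a graph of maximum degree at most $\Delta$, whose adjacency matrix has operator norm at most $\Delta$. So every eigenvalue of $A$ on $U^\perp$ is at most $\Delta-1$.

By~\eqref{eq:spectrum}, the second largest eigenvalue of $A$ is therefore $\Delta-1+2NR/d$, and its eigenspace is $V\subseteq U$.
\end{proof}

Viewing $x_v$ as a function on $G\times\ZZ/q\ZZ$ changes neither of its norms, so it remains to choose $G$ and $a$. We use an integer version of the vector $(1,1/\sqrt2,\dots,1/\sqrt d)$ from~\cite{Gre,SSZ}. The estimate~\eqref{eq:width} follows the calculation in the introduction of Green's paper~\cite{Gre}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d$ be large, let $G$ be the group of all signed permutation matrices, and let $a_j=\lceil\sqrt{d/j}\,\rceil$. Then $R\le\sum_{j\le d}4d/j\le4d(1+\log d)$, so~\eqref{eq:L2} gives $\norm{x_v}_2\le2\sqrt{1+\log d}\,\abs{v}$.

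Let $w_1\ge\dots\ge w_d$ be the absolute values of the coordinates of $v$. Some $g\in G$ has $x_v(g)=\sum_j a_jw_j$. The terms of this sum are nonnegative and nonincreasing, so
\begin{equation}\label{eq:width}
\norm{x_v}_\infty^2\ge\sum_{j}\sum_{i\le j}(a_iw_i)(a_jw_j)\ge\sum_j j\,a_j^2w_j^2\ge d\,\abs{v}^2 .
\end{equation}
The graph of Proposition~\ref{prop:lift} has $n=(4R+1)(2^dd!)^2$ vertices, so $\log n\asymp d\log d$ and $\log\log n\asymp\log d$. Hence every $x_v$ satisfies
\[
\norm{x_v}_\infty\ge\frac12\sqrt{\frac{d}{1+\log d}}\,\norm{x_v}_2\gtrsim\frac{\sqrt{\log n}}{\log\log n}\,\norm{x_v}_2 .\qedhere
\]
\end{proof}

\section{Sharp lower bound}\label{sec:sharp}

The example above loses a factor $\sqrt{\log d}$ twice: once in the harmonic sum, and once because $\log N\asymp d\log d$. We remove the two losses in turn and then prove Theorem~\ref{thm:sharp}. In this section matrices are also regarded as vectors, so $u\cdot v=\operatorname{Tr}(u^\intercal v)$ and $\abs{v}$ is the Hilbert--Schmidt norm.

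\subsection{Stars and matchings}

In place of~\eqref{eq:width} we use a weighted form of the folklore fact that a graph with $e$ edges contains a star or a matching with $\gtrsim\sqrt e$ edges. A \emph{transversal} of a square matrix is a set of positions with one in each row and one in each column.

\begin{lemma}\label{lem:star}
Every square matrix $u$ with nonnegative entries has a row, column, or transversal whose entries sum to at least $\abs{u}/\sqrt2$.
\end{lemma}

\begin{proof}
Let $T$ be the largest such sum. By permuting rows and columns, move a largest entry to position $(1,1)$, then a largest entry outside the first row and column to $(2,2)$, and so on. Now $u_{ij}\le\max(u_{ii},u_{jj})$ for all $i,j$, whence
\[
\abs{u}^2\le\sum_{i,j}u_{ij}(u_{ii}+u_{jj})\le2T\sum_iu_{ii}\le2T^2 .\qedhere
\]
\end{proof}

\subsection{Replacing signs by matrices}

Let $D=2^r$. Let $\Gamma$ be the real Pauli group, which consists of the following $2D^2$ operators on the space $\RR^D$ of functions $f\colon\FF_2^r\to\RR$:
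\[
f(y)\longmapsto\pm(-1)^{\xi\cdot y}f(y+\eta),\qquad \xi,\eta\in\FF_2^r .
\]
This group is admissible. Each $\gamma\in\Gamma$ has $\abs{\gamma}^2=D$. If $\gamma'\ne\pm\gamma$ then $\gamma\cdot\gamma'=0$, since different $\eta$ give disjoint supports and different $\xi$ give orthogonal characters. For $D\times D$ matrices $w$ and $b$, put
\[
\phi(w,b)=\max_{\gamma\in\Gamma}\,w\cdot\gamma b=\max_{\gamma\in\Gamma}\,\gamma w\cdot b .
\]
This function is nonnegative and positively homogeneous in each variable. It is $\abs{b}$-Lipschitz in $w$ and $\abs{w}$-Lipschitz in $b$.

\begin{lemma}\label{lem:labels}
Let $D$ be a sufficiently large power of $2$ and let $k=D^3$. There are integer $D\times D$ matrices $b_1,\dots,b_k$ with $\sum_l\abs{b_l}^2\le9kD^4$ such that
\[
\frac1k\sum_{l=1}^k\phi(w,b_l)\gtrsim D\sqrt{\log D}\,\abs{w}\qquad\text{for all } w\in\RR^{D\times D}.
\]
\end{lemma}

The proof is the concentration and net argument familiar from Milman's proof of Dvoretzky's theorem. It uses three standard facts, in which $z$ is a standard Gaussian vector in $\RR^p$.
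\begin{itemize}
\item Sudakov's inequality~\cite[Theorem~13.4]{BLM}: if $w_1,\dots,w_M\in\RR^p$ have pairwise distances at least $1$, then $\EE\max_i w_i\cdot z\ge c_0\sqrt{\log M}$ for an absolute constant $c_0>0$.
\item Gaussian concentration~\cite[Theorem~5.6]{BLM}: if $F\colon\RR^p\to\RR$ is $L$-Lipschitz, then $\PP(F(z)\le\EE F(z)-1)\le e^{-1/(2L^2)}$.
\item Nets~\cite[Corollary~4.2.13]{Ver}: for $0<\epsilon\le1$, the unit sphere of $\RR^p$ has an $\epsilon$-net of size at most $(3/\epsilon)^p$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
It is enough to treat $\abs{w}=1$. Bessel's inequality gives
\[
\sum_{\gamma\in\Gamma}(w\cdot\gamma w)^2=\sum_{\gamma\in\Gamma}(ww^\intercal\cdot\gamma)^2\le2D\,\abs{ww^\intercal}^2\le2D .
\]
So at most $8D$ elements $\gamma$ have $w\cdot\gamma w\ge1/2$, or equivalently $\abs{w-\gamma w}\le1$. Choosing greedily, we find at least $2D^2/(8D)=D/4$ points of the orbit $\Gamma w$ with pairwise distances greater than $1$.

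Let $z_1,\dots,z_k$ be independent standard Gaussian $D\times D$ matrices, and let $F(w)=\frac1k\sum_l\phi(w,z_l)$. Sudakov's inequality gives $\EE F(w)\ge\mu$, where $\mu=c_0\sqrt{\log(D/4)}$. As a function of $(z_1,\dots,z_k)$, the quantity $F(w)$ is $k^{-1/2}$-Lipschitz. Hence $F\ge\mu-1$ throughout a $(1/D)$-net of the unit sphere, except with probability at most $(3D)^{D^2}e^{-k/2}=o(1)$. By Markov's inequality, $\sum_l\abs{z_l}^2\le4kD^2$ with probability at least $3/4$. Fix an outcome with both properties. Then $F$ is $2D$-Lipschitz in $w$, so $F\ge\mu-3$ on the whole sphere.

Obtain $b_l$ by rounding each entry of $Dz_l$ to a nearest integer, so that $\abs{b_l-Dz_l}\le D/2$. Then $(\sum_l\abs{b_l}^2)^{1/2}\le3\sqrt kD^2$, and $\frac1k\sum_l\phi(w,b_l)\ge D(\mu-4)$ whenever $\abs{w}=1$.
\end{proof}

\subsection{The group and the vector}

We now combine the two lemmas with Proposition~\ref{prop:lift}.

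\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $D$, $k$, and $b_1,\dots,b_k$ from Lemma~\ref{lem:labels}, and let $m=2k$ and $d=(mD)^2$. View $\RR^d$ as the space of $m\times m$ block matrices with $D\times D$ blocks. Let $H=\Gamma\wr S_m$ be the group of block permutation matrices whose nonzero blocks are arbitrary elements of $\Gamma$. It is admissible on $\RR^{mD}$ because $\Gamma$ is admissible on $\RR^D$. Let $G$ be the group of all maps
\[
v\mapsto hvh'\qquad\text{and}\qquad v\mapsto hv^\intercal h',\qquad h,h'\in H .
\]
Then $G$ is admissible on $\RR^d$. Indeed, it contains $-I$ and is transitive on entries, and two distinct entries differ in their row or column, so a diagonal $h$ or $h'$ gives them opposite signs.

Let $a$ have the block $b_l$ in positions $(l,l)$ and $(k+l,m)$ for $1\le l\le k$, and zeros elsewhere. These positions form a matching and a star, and each block row contains exactly one of them. We have $0<R\le18kD^4$, so~\eqref{eq:L2} gives
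\begin{equation}\label{eq:L2sharp}
\norm{x_v}_2\le3Dk^{-1/2}\abs{v} .
\end{equation}

To bound $\norm{x_v}_\infty$ from below, note that it is unchanged when we transpose $v$ or permute its block rows or block columns. Apply Lemma~\ref{lem:star} to the matrix of norms of the blocks of $v$, and keep the $k$ largest of the $2k$ blocks that it selects. After transposing $v$ if necessary, we obtain blocks $w_1,\dots,w_k$ with $\sum_j\abs{w_j}\ge\abs{v}/\sqrt8$ that lie in one block column or in one transversal.

Let $\pi\in S_k$. By permuting block rows and columns of $v$, we can place every $w_{\pi(l)}$ in a position where $a$ has the block $b_l$, using the star in the first case and the matching in the second. Now multiply $a$ on the left by a block diagonal element of $H$, choosing each diagonal block to maximize the contribution of its block row to the dot product with $v$. Every block row contributes a value of $\phi$, which is nonnegative. Therefore $\norm{x_v}_\infty\ge\sum_l\phi(w_{\pi(l)},b_l)$. Averaging over $\pi$ and using Lemma~\ref{lem:labels} and~\eqref{eq:L2sharp}, we get
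\[
\norm{x_v}_\infty\ge\sum_{j=1}^k\frac1k\sum_{l=1}^k\phi(w_j,b_l)\gtrsim D\sqrt{\log D}\,\abs{v}\gtrsim\sqrt{k\log k}\,\norm{x_v}_2 .
\]
Finally, $N\le2\bigl((2D^2)^m\,m!\bigr)^2$, so the graph of Proposition~\ref{prop:lift} has $\log n\lesssim k\log k$.
\end{proof}

\begin{remark}
Only the choice of the $b_l$ is random. With $D=1$, $\Gamma=\{\pm1\}$, all $b_l=1$, and $k$ arbitrary, the same proof gives $\norm{x_v}_\infty\ge\frac12\sqrt k\,\norm{x_v}_2$ without Lemma~\ref{lem:labels}. Thus Proposition~\ref{prop:lift} and Lemma~\ref{lem:star} alone give explicit graphs with ratio $\gtrsim\sqrt{\log n/\log\log n}$, which already improves on Theorem~\ref{thm:lower}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities: a nonasymptotic theory of independence}, Oxford University Press, 2013.

\bibitem{BL}
N.~Burq and C.~Letrouit, \emph{Delocalized eigenvectors of transitive graphs and beyond}, arXiv:2407.12384.

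\bibitem{GR}
C.~Godsil and G.~Royle, \emph{Algebraic graph theory}, Graduate Texts in Mathematics 207, Springer, 2001.

\bibitem{Gre}
B.~Green, \emph{On the width of transitive sets: bounds on matrix coefficients of finite groups}, Duke Math. J. \textbf{169} (2020), 551--578; arXiv:1802.01904.

\bibitem{NSSZ}
A.~Naor, A.~Sah, M.~Sawhney, and Y.~Zhao, \emph{Cayley graphs that have a quantum ergodic eigenbasis}, arXiv:2207.05527.

\bibitem{SSZ}
A.~Sah, M.~Sawhney, and Y.~Zhao, \emph{Cayley graphs without a bounded eigenbasis}, Int. Math. Res. Not. IMRN (2022); arXiv:2005.04502.

\bibitem{Ver}
R.~Vershynin, \emph{High-dimensional probability}, first edition, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
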